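# Analytic Polydisks in Fibers over the Unit Ball of a Banach Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be the open unit ball of an arbitrary infinite dimensional complex Banach space. We show that the fiber over $0$ of the spectrum of $H^\infty(B)$ contains an analytic copy of the unit ball of $\ell^\infty$, and even of $\ell^\infty(\mathfrak c)$, which is isometric for the Gleason metric. There is a continuous family of such copies, indexed by $\beta\mathbb N$ and lying in distinct Gleason parts, on which all uniformly continuous analytic functions are constant. This answers two questions of Cole, Gamelin and Johnson.

## 1. Introduction

Let $X$ be an infinite dimensional complex Banach space with open unit ball $B$. Let $\mathcal M$ be the spectrum of $H^\infty(B)$, and let $\mathcal M_0$ be the fiber of homomorphisms annihilating $X^*$. Inside $\mathcal M_0$ lies the set $\pi_1^{-1}(0)$ of homomorphisms which agree with evaluation at $0$ on the algebra $H^\infty_{uc}(B)$ of uniformly continuous analytic functions.

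Cole, Gamelin and Johnson [CGJ, Theorem 5.1 and Corollary 5.2] embedded $(\beta\mathbb N\setminus\mathbb N)\times\Delta$ analytically in $\mathcal M_0$, where $\Delta$ is the open unit disk. They also found a uniformly bicontinuous copy of a Hilbert ball when $X$ is superreflexive, and a Gleason isometric copy of the unit ball $\Delta^\infty$ of $\ell^\infty$ when $X=c_0$. The last result has since been extended to all fibers for $c_0$ [AFGM, CFGJM, DS1]. Further results on fibers for $\ell^2$ and $\ell^p$ are in [DS2, CDR].

Two questions close [CGJ]. Is there always infinite dimensional analytic structure in $\mathcal M_0$, or even in $\pi_1^{-1}(0)$? Does $\Delta^\infty$ embed uniformly bicontinuously in $\mathcal M_0$ when $X=\ell^2$?

We answer both affirmatively. Theorem 7.1 shows that **for every $X$, the disk in the theorem of Cole, Gamelin and Johnson can be replaced by the unit ball of $\ell^\infty(\mathfrak c)$, embedded isometrically in $\pi_1^{-1}(0)$.** Consequently every bounded domain in a separable Banach space embeds there isometrically. For uniformly convex spaces the same holds in every fiber.

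In general these polydisks cannot be limits of analytic polydisks in $B$. For $X=\ell^2$, differentiation would then factor the identity of $\ell^\infty_n$ almost contractively through Hilbert space. Instead we place finitely many disks in $B$, at random, so that prescribed points on different disks are unlikely to be distinguished by any given bounded analytic function. In the limit the disks are glued into a web, and functions on the web extend to a polydisk.

Curves which mimic a domain of higher dimension go back to Cole's corona counterexample [Ga]. The work closest in technique is the recent disproof of the corona theorem for the ball and bidisk by Pan, Wang and Yu [PWY]. They too use two model domains, and plant small copies of a map along the boundary of a level curve. We use their theorem only in Corollary 7.3.

Sections 2 to 4 carry out the gluing in two model domains. Section 5 transfers it to Banach spaces, the choice of model depending on a doubling condition for the norm. Section 6 locates the construction over $0$, and Section 7 gives the embedding.

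We write $|\cdot|$ for the maximum norm on $\mathbb C^n$. The letter $C$ denotes constants, which are absolute unless otherwise indicated. Random elements take finitely many values.

## 2. Two model domains

Let $\Pi$ be the open right half-plane. We treat two domains $\Omega\subset\mathbb C^2$ together. Each comes with a distinguished boundary $S$, a map $\psi$, a function $\lambda$ and a group $G$ of affine automorphisms.

**(I)** $\Omega=\{\operatorname{Re}s>|z|^2\}$, $S=\partial\Omega$, $\psi(t)=(t,0)$ and $\lambda=s$. The group is generated by the dilations $(\delta s,\sqrt\delta z)$, $\delta>0$, and the translations $\tau_\xi(s,z)=(s+2\bar az+\sigma,z+a)$, $\xi=(\sigma,a)\in S$.

**(II)** $\Omega=\Pi^2$, $S=(i\mathbb R)^2$, $\psi(t)=(t,t)$ and $\lambda=\sqrt s\sqrt z$. The group is generated by the dilations $(\delta s,\delta'z)$, $\delta,\delta'>0$, and the translations $\tau_\xi(p)=p+\xi$, $\xi\in S$.

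In both cases $G$ acts simply transitively on $\Omega$. Put $o=\psi(1)$, let $\alpha_p\in G$ send $o$ to $p$, and put $\psi_p=\alpha_p\circ\psi$. We call $\psi_p(\Pi)$ the *axis* of $p$. The axes partition $\Omega$. Their boundaries lie in $S$, and the boundaries of distinct axes share at most one point. For $\alpha=\alpha_{\psi(\delta+ic)}$ we have $\alpha(\psi(t))=\psi(\delta t+ic)$ and
$$s\circ\alpha=\delta s+ic.\tag{2.1}$$

Let $K\supset\overline\Omega$ be a set to which the action of $G$ has been extended. A *model algebra* is a uniformly closed, unital, $G$-invariant algebra $A$ of bounded functions on $K$, continuous on $\overline\Omega$ and analytic on $\Omega$, with the following properties. Norms are suprema over $K$.

**(A1)** The functions $s,\lambda$ extend to maps $K\to\overline\Pi\cup\{\infty\}$ so that $1/(1+s)$ and $1/(1+\lambda)$ belong to $A$, and (2.1) holds on $K$.

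**(A2)** Given $\xi\in S$, $h\in A$ and $\varepsilon>0$, there is $\chi\in A$ with $\|\chi\|\le1$, $|\chi(\xi)-1|<\varepsilon$ and $\|\chi\cdot(h-h(\xi))\|<\varepsilon$, such that $|\chi|<\varepsilon$ on $\overline\Omega$ outside the $\varepsilon$-neighborhood of $\xi$.

**(A3)** Given $\varepsilon>0$, there is $b\in A$ vanishing on some axis, with $\|b\|\le1$ and $|b(o)-1|<\varepsilon$.

By (A1), $g(s)$ and $g(\lambda)$ belong to $A$ whenever $g$ is analytic on $\Pi$ and continuous on $\overline\Pi\cup\{\infty\}$.

In case (II), all bounded continuous functions on $K=\overline\Omega$ which are analytic on $\Omega$ form a model algebra. For (A2) at $\xi=0$, use $(1+Rs)^{-1}(1+Rz)^{-1}$ with $R$ large. For (A3), use
$$b=\frac{1-(u-u')/(iT)}{(1+2R/T)(1+u/R)(1+u'/R)},\qquad T\gg R\gg1,\tag{2.2}$$
with $u=s$ and $u'=z$. Model algebras for case (I) will come from Banach spaces.

Through Section 4 we fix a model algebra $A$. Unless otherwise specified, **$f$ denotes an arbitrary function in the closed unit ball of $H^\infty(\Omega)$**, and all estimates are uniform in $f$.

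Let $P_r(t)=r/(\pi(r^2+t^2))$ and $P=P_1$. For a bounded continuous scalar or vector function $F$ on $\overline\Omega$, and a finite positive measure $\mu$ on $\Omega$, put
$$[F](p)=\int|F(\psi_p(it))|P(t)\,dt,\qquad [F](\mu)=\int[F]\,d\mu .$$
On each axis, $[F]$ is the Poisson integral of $|F|$. It is continuous on $\Omega$ and tends to $|F(\xi)|$ at each $\xi\in S$. Also $[F\circ\alpha]=[F]\circ\alpha$ for $\alpha\in G$.

Two remarks will be used repeatedly. First, if $b\in A$ and $\|b\|\le1$, then $[1-b]^2\le2\operatorname{Re}(1-b)$. By Harnack's inequality, $[1-b]$ is therefore small on any given compact set once $b(o)$ is close to $1$. Second, call a positive measure *discrete* if it has finite support. By equicontinuity, any finite positive measure on $\Omega$ can be replaced by a discrete one of the same mass, with arbitrarily small changes in the integrals of $f$, of $|f|^2$ and of a given $[F]$.

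A *curve* will mean a set
$$Z_\delta(\xi)=\tau_\xi\{p\in\Omega:\lambda(p)=\delta\},\qquad \xi\in S,\ \delta>0.$$
It is an analytic disk whose boundary values lie in $S$ almost everywhere. For each $p$ there is $c_p>0$ such that
$$\psi_p(it+c_p\delta)\in Z_\delta(\psi_p(it)),\qquad t\in\mathbb R,\ \delta>0.\tag{2.3}$$

**2.1 Lemma.** *Let $Z$ be a connected finite union of curves, on which $F\in A^n$ vanishes. Let $q\in Z$, and let $\rho$ be a discrete measure on $Z$. There is $\gamma\in(0,1]$ such that, for every $\varepsilon>0$, some positive measure $\sigma$ on $\Omega$ satisfies*
$$f(q)=\gamma\int f\,d\rho+\int f\,d\sigma,\qquad [F](\sigma)<\varepsilon .$$

*Proof.* Suppose $q,q'$ lie on one curve, parametrized by $\Delta$. Their harmonic measures on the circle of radius $r$ have densities bounded above and below, uniformly for $r$ near $1$. For all small $c\ge0$, independently of $r$, we thus have $f(q)=cf(q')+\int f\,d\sigma_r$ with $\sigma_r\ge0$. By dominated convergence, $[F](\sigma_r)\to0$ as $r\to1$. Iterate this along a chain of curves from $q$ to each atom of $\rho$, and average over the atoms. $\square$

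**2.2 Lemma.** *Let $\Xi\subset S$ be finite. For small $\delta$, the curves $Z_\delta(\xi)$, $\xi\in\Xi$, lie in a connected finite union of curves on which a function $b_\delta\in A$ vanishes, where $\|b_\delta\|\le1$ and $b_\delta(o)\to1$ as $\delta\to0$.*

*Proof.* In case (I), write $\tau_a=\tau_{(|a|^2,a)}$. The real one-parameter groups $t\mapsto\tau_{ta}$ generate all translations. If $|a|^2<4\delta$, then $Z_\delta(0)$ and $\tau_aZ_\delta(0)$ meet at $(\delta,a/2)$.

In case (II), suppose $-4\delta^2<ab<0$. Then $Z_\delta(0)$ and $Z_\delta((ia,ib))$ meet at $(x+ia/2,y+ib/2)$, where $x,y>0$ solve $xb+ya=0$ and $xy=\delta^2+ab/4$. Any fixed vector of $\mathbb R^2$ is a sum of four such vectors $(a,b)$, each nearly horizontal or nearly vertical.

In either case the given curves can be connected by $O(\delta^{-1/2})$ curves $Z_\delta(\xi)$, with $\xi$ in a fixed bounded set. Let $b_\delta$ be the product of $\frac{\lambda-\delta}{\lambda+\delta}\circ\tau_\xi^{-1}$ over all the curves used. Each factor is $1+O(\delta)$ at $o$. $\square$

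**2.3 Lemma.** *Let $F\in A^n$ satisfy $|F(\psi(it))|<\kappa$ on a compact set $J\subset\mathbb R$. Let $m$ be a discrete measure with no atom on the axis of $o$, and let $\varepsilon>0$. There are $r>0$ and functions $\chi_t$, $t\in J$, in the unit ball of $A$, only finitely many of them distinct, such that $|\chi_t-1|<\varepsilon$ on $\overline\Omega$ within distance $r$ of $\psi(it)$. Moreover $\chi^*=\max_t|\chi_t|$ satisfies $[\chi^*](m)<\varepsilon$, and $\chi^*<\varepsilon$ wherever $|F|\ge\kappa$.*

*Proof.* At each point of $\psi(iJ)$, multiply the functions supplied by (A2) for the components of $F$, and then use compactness. The resulting $\chi^*$ is small on $\overline\Omega$ outside a small neighborhood of $\psi(iJ)$. Since $\psi(iJ)$ meets the boundary of any other axis in at most one point, $[\chi^*](m)$ is small. $\square$

## 3. Identifying points of a level set

For a probability measure $\nu$, let $V_\nu(f)=\int|f-\int f\,d\nu|^2d\nu$. Suppose $[F_0](\nu)$ is small. We aim to build a map containing many approximate copies of $F_0$, so that every $f$ has small variance on most of the corresponding copies of $\nu$. We first create double zeros on the boundary of an axis.

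**3.1 Lemma.** *Let $F\in A^n$ with $\|F\|\le1$, let $p\in\Omega$, and let $m$ be a discrete measure with no atom on the axis of $p$. Given $\varepsilon>0$, there are $b\in A$ and a finite sum $k(t)=\sum w_j(t-t_j)^{-2}$, with $w_j>0$ and $t_j\in\mathbb R$, such that $\|bF\|\le1$, $[1-b](m)<\varepsilon$, the function $b(\psi_p(it))k(t)/P(t)$ is bounded, and*
$$\int|(bF)(\psi_p(it))|\,k(t)\,dt+\int(P-k)^+dt\le C[F](p)+\varepsilon .$$

*Proof.* We may take $p=o$. Choose a finite union $J$ of nondegenerate compact intervals on which $|F(\psi(it))|<1/5$, with $\int_{\mathbb R\setminus J}P\le5[F](o)+\varepsilon/2$. Apply Lemma 2.3 with $\kappa=1/5$ and a small $\varepsilon'$.

The function $\Lambda(t)=((1-e^{-2\pi t})/(2\pi t))^2$ satisfies $|1-\Lambda(iu)|\le2\pi|u|$ for real $u$. Also $\sum_{j\in\mathbb Z}|\Lambda(t-ij)|\le1$ on $\overline\Pi$, since equality holds on the boundary. For small $\delta$, let $t_j$ run through $J\cap\delta\mathbb Z$, and put $w_j=2\delta^2P(t_j)$ and
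$$h=\sum_j\chi_{t_j}\Lambda\Big(\frac{s-it_j}\delta\Big),\qquad g=\prod_j\frac{s-it_j}{s-it_j+\varepsilon'\delta},\qquad b=\Big(\frac{(1-h)g}{1+\varepsilon'}\Big)^2 .$$
Since $|h|\le\chi^*$, we have $\|b\|\le4$, and $|b|\le1$ where $|F|\ge1/5$. Thus $\|bF\|\le1$. Since $|g(o)-1|\le\varepsilon'(|J|+1)$, a suitable $\varepsilon'$ gives $[1-b](m)<\varepsilon$ for all small $\delta$.

At $\psi(it_j+i\delta u)$, $|u|\le1$, we have
$$|1-h|\le\varepsilon'+2|1-\Lambda(iu)|\le\varepsilon'+4\pi|u|,\qquad |g|\le\min(1,|u|/\varepsilon').$$
Hence $|b(\psi(it_j+i\delta u))|\le C\min(u^2,1)$ for all real $u$. This gives the boundedness assertion. It also bounds the first integral by
$$C\sum_j\delta P(t_j)\int|F(\psi(it_j+i\delta u))|\min(1,u^{-2})\,du,$$
whose limit as $\delta\to0$ is at most $4C[F](o)$. Finally, $k\ge P$ on $J$ for small $\delta$. $\square$

**3.2 Lemma.** *Let $F_0\in A^n$ with $\|F_0\|\le1$, and let $\nu,m$ be discrete probability measures with $[F_0](\nu)<\eta$. There are $H\in A^n$, $q\in\Omega$, $\gamma\in(0,1]$ and a discrete probability measure $\mu$ such that:*

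1. *$\|H\|\le1$, $H$ vanishes on the axis of $q$, and $|H\circ\alpha_q|\le C_H|1+s|^{-2}$ for some constant $C_H$;*
2. *$[H-F_0](m)<\eta$ and $[H](\mu)\le C\eta\gamma$;*
3. *$\int|f|^2d\mu\ge|f(q)|^2+\gamma\,(V_\nu(f)-C\eta)$.*

We have no control on $\gamma$. What matters is that the same $\gamma$ multiplies the error in (2) and the gain in (3).

*Proof.* After moving the atoms of $\nu$ slightly, we may assume that their axes are distinct and contain no atom of $m$. Apply Lemma 3.1 at these atoms in succession, making $[1-b]$ very small each time at all the other atoms of $\nu$ and $m$. By the boundedness assertion, later steps hardly affect earlier estimates. We obtain $F_1$ and kernels $k_p=\sum_jw_{pj}(t-t_{pj})^{-2}$ with $\|F_1\|\le1$, $[F_1-F_0](m)<\eta/2$ and
$$\sum_p\nu(p)\Big(\int|F_1(\psi_p(it))|k_p\,dt+\int(P-k_p)^+dt\Big)\le C\eta.\tag{3.1}$$

Take $b$ from (A3), vanishing on the axis of a point $q'$. Apply Lemma 2.2 to $\psi_{q'}(0)$ and all the points $\psi_p(it_{pj})$, obtaining a connected union $Z$ and a function $b_\delta$. Put
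$$H=b\,b_\delta\,(1+s\circ\alpha_{q'}^{-1}/R)^{-2}F_1 .$$
By (2.3), $Z$ contains a point $q$ of the axis of $q'$. Assertion (1) follows. So does $[H-F_0](m)<\eta$, if $b(o)$ is near $1$, $R$ is large and $\delta$ is small.

The set $Z$ also contains the points $\psi_p(it_{pj}+2r_p)$, where $r_p=c_p\delta/2$. Let $\rho$ give them the masses $\pi\nu(p)w_{pj}/r_p$. Sweep these masses, within their axes, onto the lines $\psi_p(r_p+i\mathbb R)$. The resulting measure $\rho'$ has densities $\nu(p)k_p^\delta$, where
$$k_p^\delta(t)=\sum_j\frac{w_{pj}}{(t-t_{pj})^2+r_p^2}\ \uparrow\ k_p(t)\quad\text{as }\delta\downarrow0.$$
Sweeping $\rho$ to the boundary gives densities at most $2\nu(p)k_p$. Hence $[H](\rho')=[H](\rho)\le C\eta$ by (3.1).

Apply Lemma 2.1 with $[H](\sigma)<\eta\gamma$, and put $\mu=\gamma\rho'+\sigma$. Then $[H](\mu)\le C\eta\gamma$. Since $\mu$ is a probability measure representing $q$,
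$$\int|f|^2d\mu-|f(q)|^2=\int|f-f(q)|^2d\mu\ge\gamma\int|f-f(q)|^2d\rho'.$$
By subharmonicity,
$$|f(\psi_p(1+r_p))-f(q)|^2\le\int|f(\psi_p(r_p+it))-f(q)|^2k_p^\delta\,dt+4\int(P-k_p^\delta)^+dt .$$
The left side is $|f(p)-f(q)|^2+O(r_p)$. Average with respect to $\nu$ and use (3.1). For small $\delta$ we get $V_\nu(f)\le\int|f-f(q)|^2d\rho'+C\eta$, which gives (3). Finally, discretize $\mu$ with errors less than $\eta\gamma$. $\square$

**3.3 Theorem.** *For every $\varepsilon>0$ there is $\eta>0$ with the following property. If $F_0,\nu,m$ are as in Lemma 3.2, there are $F\in A^n$ with $\|F\|<1$ and a random $\alpha\in G$ such that $[F\circ\alpha-F_0](m)<\varepsilon$ always, and $\mathbb E\,V_\nu(f\circ\alpha)<\varepsilon$ for every $f$.*

*Proof.* The argument is the familiar one that a bounded martingale has bounded total variance. Assume $\varepsilon<1$ and put $\kappa=\varepsilon/7$. Choose $\eta$ with $C_1\eta(1+1/\kappa)\le\kappa/4$, where $C_1\ge1$ is the absolute constant appearing below.

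Apply Lemma 3.2. After moving all the data by an element of $G$, we may assume $q=o$. Put $H^\#=\sum_{j\ne0}|H\circ\alpha_{\psi(1+ijR)}^{-1}|$. By the decay in (1), we can fix $R\ge2$ so large that
$$|H|+H^\#\le1+\kappa\ \text{ on }K,\qquad [H^\#](\mu+m)<\eta\gamma/2 .$$

*The insertion step.* Suppose $F\in A^n$, $\|F\|<1+3\kappa$ and $[F](p)<\kappa/2$. We claim there are $F'\in A^n$ with $\|F'\|<1+3\kappa$, a discrete probability measure $\mu'$, and a discrete measure $\theta$ on $G$ of mass $|\theta|>1/(8R)$, such that
$$[F'\circ\alpha-H](m)<2\kappa,\qquad\alpha\in\operatorname{supp}\theta,\tag{3.2}$$
$$[F'](\mu')\le[F](p)+C_1\eta\gamma|\theta|,\tag{3.3}$$
$$\int|f|^2d\mu'\ge|f(p)|^2+\gamma\int(V_\nu(f\circ\alpha)-C_1\eta)\,d\theta(\alpha).\tag{3.4}$$
Moreover, $[F'-F]$ can be made arbitrarily small on any prescribed finite set.

We may take $p=o$. Choose a finite union $J$ of nondegenerate compact intervals on which $|F(\psi(it))|<\kappa$, with $\int_JP>1/2$. Apply Lemma 2.3 with a small $\varepsilon'$ and with those prescribed points which are off the axis of $o$. For small $\delta$, let $t_j$ run through $J\cap R\delta\mathbb Z$, and put
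$$\alpha_j=\alpha_{\psi(\delta+it_j)},\qquad \theta(\alpha_j)=\theta_j=\tfrac14\delta P(t_j),\qquad F'=F+\sum_j\chi_{t_j}\,H\circ\alpha_j^{-1}.$$
As $\delta\to0$, the mass $|\theta|$ tends to $\int_JP/(4R)>1/(8R)$.

We have $|F'-F|\le(1+\kappa)\chi^*$ on $K$, and $F'=F$ on the closed axis of $o$. This gives the assertion about $[F'-F]$. It also gives $|F'|\le1+2\kappa$ where $|F|<\kappa$, and $|F'|\le\|F\|+2\varepsilon'$ elsewhere.

Let $a_j=F(\psi(it_j))$. In $F'\circ\alpha_j$, the terms of the sum with index other than $j$ contribute at most $H^\#$. As $\delta\to0$, $\alpha_j$ shrinks bounded sets to $\psi(it_j)$. Hence, for small $\varepsilon'$ and $\delta$ and all $j$,
$$[F'\circ\alpha_j-a_j-H](\mu+m)<\eta\gamma,\qquad |a_j|\le[F](\alpha_jo)+\eta\gamma .$$
This proves (3.2). It also shows that the image measure $\alpha_j\mu$ satisfies $[F'](\alpha_j\mu)\le[F](\alpha_jo)+C\eta\gamma$.

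Let $\sigma$ be the measure on $\psi(\delta/2+i\mathbb R)$ with density $P_{1-\delta/2}(t)-\sum\theta_jP_{\delta/2}(t-t_j)$. This measure is positive for small $\delta$. Indeed, the $O(1/\delta)$ numbers $u_j=(t-t_j)/\delta$ are $R$-separated, and $P(t_j)\le2(1+\delta^2u_j^2)P(t)$, so
$$\sum_j\theta_jP_{\delta/2}(t-t_j)\le\frac{P(t)}\pi\sum_j\frac{1+\delta^2u_j^2}{1+4u_j^2}\le\frac2\pi P(t)\le P_{1-\delta/2}(t).$$
Together with the masses $\theta_j$ at the points $\alpha_jo$, the measure $\sigma$ represents $o$ for bounded harmonic functions on the axis, in particular for $f$ and $[F]$. Put $\mu'=\sigma+\sum\theta_j\,\alpha_j\mu$. Then (3.3) follows from $[F'](\sigma)=[F](\sigma)$. Inequality (3.4) follows from Lemma 3.2(3), applied to each $f\circ\alpha_j$, and the Cauchy–Schwarz inequality. Discretizing $\mu'$ proves the claim.

*The iteration.* We maintain a map $F$ with $\|F\|<1+3\kappa$, a discrete probability measure $\mu_1$, and a discrete measure $\Theta$ on $G$, such that $[F\circ\alpha-H](m)<2\kappa$ on $\operatorname{supp}\Theta$ and
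$$[F](\mu_1)<C_1\eta(1+\gamma|\Theta|),\qquad \int|f|^2d\mu_1\ge\gamma\int(V_\nu(f\circ\alpha)-C_1\eta)\,d\Theta.\tag{3.5}$$
Start with $F=0$, $\Theta=0$ and the point mass at $o$.

In one round we treat in succession those atoms $p$ of $\mu_1$ which satisfy $[F](p)<\kappa/2$ at the start of the round. For an atom of mass $c$, we replace $F$ by $F'$, replace the atom by $c\mu'$, and add $c\theta$ to $\Theta$. All the strict inequalities survive if $[F'-F]$ is small enough at the finitely many points involved.

As long as $\gamma|\Theta|\le1/\kappa$, we have $[F](\mu_1)<\kappa/4$. The next round then treats at least half of the mass, and increases $|\Theta|$ by at least $1/(16R)$. So after finitely many rounds $\gamma|\Theta|>1/\kappa$. Let $\alpha$ have distribution $\Theta/|\Theta|$. Since $|f|\le1$, (3.5) gives $\mathbb E\,V_\nu(f\circ\alpha)\le\kappa+C_1\eta<\varepsilon$. The map $F/(1+3\kappa)$ has the required properties. $\square$

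## 4. Frames

A *real disk* is a polynomial map $\phi:\Delta\to\Delta^n$ with real coefficients. The next lemma shows that it suffices to glue real disks at real points. The first part of its proof is Bernstein's classical argument on separate analyticity.

**4.1 Lemma.** *Let $u$ be a function on $(-1,1)^n$. Suppose that for every real disk $\phi$, the function $u\circ\phi$ extends from $(-1,1)$ to an analytic function on $\Delta$ bounded by $1$. Then $u$ extends to an analytic function on $\Delta^n$ bounded by $1$.*

*Proof.* In each variable separately, $u$ extends to $\Delta$ with bound $1$. So $u$ is continuous, and the Fourier coefficient of $u(\frac12\cos\theta_1,\dots,\frac12\cos\theta_n)$ at $k\in\mathbb Z^n$ is at most $2^{-\max|k_j|}$ in modulus. The corresponding Chebyshev series converges uniformly on a complex neighborhood of $0$. Thus $u=\sum c_ax^a$ near $0$.

Fix $d$, and put $k_j=N^n+N^{j-1}$ with $N$ large. If $a,b\in\mathbb Z^n$ satisfy $a\ge0$, $|b|\le d$ and $k\cdot a=k\cdot b$, then $\sum a_j\le2nd$, and hence $a=b$. Let $\phi(t)=(t^{k_1},\dots,t^{k_n})$, let $g$ extend $u\circ\phi$, and let $\mathcal K_d$ be the product Fejér kernel of degree $d$. At a point $w$ of the torus, the $d$th Fejér mean of $\sum c_aw^a$ equals
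$$\frac1{2\pi}\int_{|t|=1}g(t)\,\mathcal K_d\big(w\,\overline{\phi(t)}\big)\,|dt| .$$
The kernel here is nonnegative and has mean $1$. So all the Fejér means are bounded by $1$, and the series defines a function bounded by $1$ on $\Delta^n$. It agrees with $u$ on the cube, by continuation in one variable at a time. $\square$

By Montel's theorem we can fix a finite set $W_n\subset(-1,1)^n$ and $\varepsilon_n>0$ such that, for $g$ analytic on $\Delta^n$,
$$|g|\le2\ \text{ and }\ \max_{W_n}|g|\le4\varepsilon_n\quad\Longrightarrow\quad|g|\le1/n\ \text{ on }(1-1/n)\Delta^n.\tag{4.1}$$

An *$n$-frame* in a domain $D$ consists of an analytic map $F:D\to\Delta^n$ and a finite set $\Sigma$ of maps $\sigma:W_n\to D$, with two properties:

- $|F(\sigma(x))-x|<\varepsilon_n$ for all $\sigma\in\Sigma$ and $x\in W_n$.
- For every analytic $f:D\to\overline\Delta^n$, there are $\sigma\in\Sigma$ and an analytic $g:\Delta^n\to\overline\Delta^n$ with $|f\circ\sigma-g|<\varepsilon_n$ on $W_n$.

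The points $\sigma(x)$ are the *points of the frame*.

**4.2 Theorem.** *For every model algebra $A$ and every $n$, there is an $n$-frame $(F,\Sigma)$ in $\Omega$ with $F\in A^n$ and $\|F\|<1$.*

*Proof.* Give a pair $j=(\phi,t)$, where $\phi$ is a real disk and $-1<t<1$, the *label* $x_j=\phi(t)$. Regard each $x\in W_n$ as a constant disk. By Lemma 4.1 and the theorems of Montel and Tychonoff, there are $\varepsilon>0$ and a finite set $\mathcal J$ of pairs, containing $(x,0)$ for all $x\in W_n$, with the following property.

$(*)$ *Suppose analytic functions $g_\phi:\Delta\to\overline\Delta$ satisfy $|g_\phi(t)-g_{\phi'}(t')|<\varepsilon$ whenever $(\phi,t),(\phi',t')\in\mathcal J$ have the same label. Then some analytic $g:\Delta^n\to\overline\Delta$ satisfies $|g(x)-g_x(0)|<\varepsilon_n$ on $W_n$.*

Put $c(r)=(r-1)/(r+1)$, and enumerate the labels occurring in $\mathcal J$. We prove the following by induction on $l$. For every $\eta>0$ there are $F\in A^n$ with $\|F\|<1$, random elements $\beta_\phi\in G$, and random discrete probability measures $\nu_j$, such that the points $p_j=\beta_\phi\psi(c^{-1}(t))$, $j=(\phi,t)\in\mathcal J$, satisfy:

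(a) $|f(p_j)-\int f\,d\nu_j|<\eta$ always;

(b) $\mathbb E\,[F-x_j](\nu_j)<\eta$;

(c) $\mathbb E\,|f(p_j)-f(p_{j'})|<\eta$ whenever $x_j=x_{j'}$ is one of the first $l$ labels.

Let $l=0$. The map $\phi(c(\lambda))-x_j$ vanishes on the curve $Z_r(0)$, $r=c^{-1}(t)$, which passes through $\psi(r)$. Lemma 2.1 with $\rho=0$, followed by discretization, gives a measure $\nu_j^0$ representing $\psi(r)$ up to an error less than $\eta$, with $[\phi(c(\lambda))-x_j](\nu_j^0)<\eta$. Let the $\beta_\phi$ be distinct translations $\alpha_{\psi(1+ikT)}$, $k\in\mathbb Z$, and put $\nu_j=\beta_\phi\nu_j^0$ and
$$F=\sum_\phi\frac{\phi(c(\lambda))}{1+s/R}\circ\beta_\phi^{-1}.$$
As $R\to\infty$ and $T/R\to\infty$, we have $\|F\|\le1+o(1)$ and $F\circ\beta_\phi\to\phi(c(\lambda))$ pointwise on $\overline\Omega$. A slight rescaling of $F$ completes this case.

Now let $x$ be the next label, and take data for $l$ with a very small $\eta$. Let $\Phi$ be a coordinatewise Möbius automorphism of $\Delta^n$ with $\Phi(x)=0$. It is bi-Lipschitz on $\overline\Delta^n$. Apply Theorem 3.3 to $\Phi\circ F$, with $\nu$ the average of $\mathbb E\nu_j$ over the pairs labeled $x$, and $m$ the average over all pairs. Compose the resulting map with $\Phi^{-1}$. Take the resulting $\alpha$ independent of the previous data, and replace $\beta_\phi,\nu_j$ by $\alpha\beta_\phi,\alpha\nu_j$.

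Property (a) and the earlier cases of (c) persist, because they apply to each $f\circ\alpha$. Property (b) holds with a new error, which is as small as we please. So does the new case of (c), by (a) and the estimate
$$\mathbb E\Big|\int f\circ\alpha\,d\nu_j-\int f\circ\alpha\,d\nu\Big|^2\le|\mathcal J|\,\mathbb E\,V_\nu(f\circ\alpha),\qquad x_j=x .$$
This completes the induction.

Take the data for all labels, with $\eta$ small. By (a), (b) and subharmonicity, $\mathbb E|F(p_j)-x_j|<2\eta$. Put $\sigma(x)=p_{(x,0)}$, and let $\Sigma$ consist of the outcomes satisfying $|F(\sigma(x))-x|<\varepsilon_n$ on $W_n$. Given $n$ functions $f$, Markov's inequality provides an outcome in $\Sigma$ for which all $n$ families $g_\phi=f\circ\beta_\phi\circ\psi\circ c^{-1}$ satisfy the hypothesis of $(*)$. $\square$

Frames can be transplanted. By Montel's theorem, $(F,\Sigma)$ is already a frame in some relatively compact subdomain $\Omega'$ of $\Omega$. Suppose $\iota:\Omega'\to B$ and $F':B\to\Delta^n$ are analytic, and $F'\circ\iota$ is sufficiently close to $F$ at the points of the frame. Then $(F',\iota\circ\Sigma)$ is an $n$-frame in $B$.

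## 5. Frames near a boundary point

Fix $n$. For $y\in X$, let $d(y)=d_n(y)$ be the infimum of $1$ and of those $r$ for which some $n$-frame in $B$ has all its points within distance $r$ of $y$. This function is $1$-Lipschitz and invariant under unimodular scalars. We extend it to ultrapowers of $X$ by taking limits. A unit vector $y$ of an ultrapower is *good* if $d(y)=0$.

For a unit vector $y$, put
$$\omega_y(v)=\max_{|t|\le1}\|y+tv\|-1.$$
This is a nonnegative convex function of $v$, and $\|v\|-1\le\omega_y(v)\le\|v\|$. We consider the doubling condition
$$\omega_y(2v)\le M\,\omega_y(v).\tag{5.1}$$
Its failure leads to model (II), by an affine rescaling in the manner of Frankel [Fr].

**5.1 Lemma.** *For each $\varepsilon>0$ there is $M$ with the following property. If (5.1) fails for $y,v$ in $X$ or in an ultrapower, then $\omega_y(v)\le\varepsilon$, and some $y'=y+tv$ with $|t|\le2$ satisfies $|\|y'\|-1|\le\varepsilon$ and $d(y')\le\varepsilon$.*

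*Proof.* The statement passes to ultrapowers. So consider pairs in $X$ for which (5.1) fails, with $M\to\infty$. Since $M\omega_y(v)<2+2\omega_y(v)$, we have $\omega_y(v)\to0$, and $v$ stays bounded.

Choose integers $N\to\infty$ with $M^{1/N}\to\infty$. There is an interval $[\rho,\rho']\subset[1,2]$ of length $1/N$ such that $r=\omega_y(\rho v)$ and $r'=\omega_y(\rho'v)$ satisfy $r'>M^{1/N}r$. Thus $r=o(r')$. Since $r'-r\le\|v\|/N$, also $r'\to0$.

Rotating $v$, we may assume $\|y+\rho'v\|=1+r'$. Let $L_1,L_2$ be norming functionals for $y$ and $y+\rho'v$. Then $|L_1(v)|\le r$, while $L_2(y)$ and $a=L_2(v)$ are nonnegative. From $L_2(y+\rho v)\le1+r$ we get $a/N\ge r'-r$. Hence $a>0$ and $r'=O(a/N)$. Define
$$\iota(s,z)=\frac{1-r's}{1+r}\Big(y+\big(\rho-\tfrac z{\sqrt N}\big)v\Big),\qquad \pi=\Big(\frac{1-L_1}{r'},\ \frac{\sqrt N(1-L_2)}a\Big).$$
Then $\pi(B)\subset\Pi^2$, and $\iota$ eventually maps any given compact subset of $\Pi^2$ into $B$. Uniformly on such a set,
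$$1-L_1\circ\iota=r's+O(r),\qquad 1-L_2\circ\iota=az/\sqrt N+O(a/N).$$
So $\pi\circ\iota$ tends to the identity. Also $\iota-(y+\rho'v)\to0$. Transplant a frame from model (II), using $F'=F\circ\pi$. $\square$

In particular, **if $v\ne0$ and $\omega_y(v)=0$, then the line $y+\mathbb Cv$ contains a good point.** To see this, scale $v$ so that $\omega_y(v)=0<\omega_y(2v)$, and let $\varepsilon\to0$.

When doubling holds, we can use model (I).

**5.2 Lemma.** *Let $Y$ be an ultrapower of $X$. Let $E\subset Y$ be a two dimensional complex affine subspace which, in suitable affine coordinates, meets the open unit ball in a Euclidean ball. Suppose a seminorm on $Y$ is dominated by the norm and agrees with it on $E$. Suppose also that this seminorm satisfies (5.1), with a fixed $M$, for all unit vectors $y\in E$ and all $v\in Y$. Then $E$ contains a good point.*

*Proof.* Until the final transfer to $X$, we use the seminorm in place of the norm, and write $U$ for its open unit ball. Choose coordinates on $E$ so that
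$$U\cap E=\{\operatorname{Re}s>|z|^2+|s|^2\}\subset\Omega .$$
The sets $\{\alpha\in G:\alpha(J)\subset U\}$, with $J\subset\Omega$ compact, generate a filter on $G$ which is invariant under right multiplication. Limits in $\alpha$, and the word "eventually", refer to this filter.

*The algebra.* A *positive family* $u=(u_\alpha)_{\alpha\in G}$ consists of affine functions on $Y$ with nonnegative real part on $U$, such that $u_\alpha\circ\alpha$ converges to an affine function $\hat u$ on $E$. By the Hahn–Banach theorem, every affine function with nonnegative real part on $\Omega$ occurs as $\hat u$.

Let $K$ be the disjoint union of $\overline\Omega$ and the set of ultrafilters on $G\times U$ whose projections to $G$ refine our filter. Let $\beta\in G$ act on the second part through $(\alpha,y)\mapsto(\alpha\beta^{-1},y)$. A positive family defines a function $u:K\to\overline\Pi\cup\{\infty\}$, equal to $\hat u$ on the first part and to $\lim u_\alpha(y)$ on the second. The function $u\circ\beta$ comes from the positive family $(u_{\alpha\beta^{-1}})$. Let $A$ be the closed algebra generated by the functions $1/(1+u)$.

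For (A1), extend $s\circ\alpha^{-1}$ to $Y$ for one $\alpha$ in each left coset of the subgroup $\{\alpha_{\psi(t)}:t\in\Pi\}$. Define the other extensions by $s_{\alpha\beta^{-1}}=\delta s_\alpha+ic$, where $\beta=\alpha_{\psi(\delta+ic)}$. Next fix positive families $r_0,\dots,r_3$ with $\hat r_l=s+2i^lz+1$. Formula (2.2) with $u=r_0$ and $u'=r_2$ gives (A3).

*Verification of (A2).* It suffices to treat $\xi=0$ and a generator $h=1/(1+u)$, since cutoffs can be multiplied. The last requirement of (A2) is met by an extra factor $1/(1+Rs)$.

Write $u_\alpha=c-L$, so that $\|L\|\le\operatorname{Re}c$. Let $\delta$ be the dilation factor of $\alpha$, and put $p=\alpha(o)$ and $x=\alpha(\psi(\theta))$, where $0<\theta<1$. In this paragraph and the next, constants may depend on $E$ and $u$. On $U\cap E$, the concave Lipschitz function $1-\|\cdot\|$ is comparable to the distance to the boundary, and hence to $\operatorname{Re}s-|z|^2-|s|^2$. Along the filter $\delta\to0$. Eventually $\alpha(\psi(1/4))\in U$, whence $|s(p)|\le\sqrt\delta/2+\delta$ and $1-\|p\|\ge\delta/C$. Since $(1-\|p\|)\operatorname{Re}c\le\operatorname{Re}u_\alpha(p)$, we obtain $\operatorname{Re}c\le C/\delta$.

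Eventually $x\in U$, and $x$ lies within $C\theta\delta$ of a unit vector $y\in E$. Suppose $x+\overline\Delta v\subset U$. Then $\omega_y(v)\le C\theta\delta$. Doubling $k$ times gives $\|x+t2^kv\|\le1+CM^k\theta\delta$ for $|t|\le1$. Therefore
$$2^k|L(v)|\le\operatorname{Re}u_\alpha(x)+CM^k\theta\delta\operatorname{Re}c\le C+CM^k\theta .$$
Given $\varepsilon>0$, take $k$ large and then $\theta$ small. Replace $u$ by its composition with the dilation by $\theta$, which is harmless since dilations fix $0$. We may thus assume that $|\hat u(o)-\hat u(0)|<\varepsilon$ and that eventually, with $x=\alpha(o)$,
$$x+\overline\Delta v\subset U\quad\Longrightarrow\quad|L(v)|\le\varepsilon .$$

Let $g$ be the gauge of $U-x$. The square with vertices $i^jv$ contains $\overline\Delta v/2$, so $\operatorname{Re}L(v)\le2\varepsilon\sum_{j=0}^3g(i^jv)$. The Hahn–Banach theorem in $Y^4$ gives $L=\sum i^jL_j$ with $\operatorname{Re}L_j\le2\varepsilon g$. The affine functions $v_j=2\varepsilon-L_j(\,\cdot-x)$ have nonnegative real part on $U$, and
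$$|u_\alpha-u_\alpha(x)|\le8\varepsilon+\sum_j|v_j| .$$

Write $v_j\circ\alpha=2\varepsilon+a(s-1)+bz$. This function eventually has nonnegative real part on any given compact subset of $\Omega$. Hence $\operatorname{Im}a\to0$, and eventually $|a|,|b|\le C\varepsilon$ with $C$ absolute. Add to $v_j$ a combination of $1$, $s_\alpha$ and the $(r_l)_\alpha$, with coefficients in $[0,C\varepsilon]$, to obtain $w_j$ with
$$w_j\circ\alpha=C'\varepsilon(1+s)+i(\operatorname{Im}a)(s-1),$$
where $C'$ is an absolute constant. Then $w_j$ defines a positive family.

List the nine families $w_j$, $\varepsilon r_l$, $\varepsilon s$ as $u_1,\dots,u_9$. They satisfy $|\hat u_i(0)|\le C\varepsilon$, and $|u-\hat u(0)|\le C(\varepsilon+\sum|u_i|)$ on $K$. Hence $\chi=\prod(1+u_i/\sqrt\varepsilon)^{-1}$ has $\|\chi\|\le1$, $\chi(0)=1+O(\sqrt\varepsilon)$ and $\|\chi\cdot(h-h(0))\|=O(\sqrt\varepsilon)$. This proves (A2).

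*Transfer to $X$.* Take a frame from Theorem 4.2. We may assume that $F$ is a polynomial in the generators $1/(1+u)$. Let $F_\alpha$ be the same polynomial in the functions $1/(1+u_\alpha)$. Eventually $F_\alpha(U)\subset\Delta^n$ and $\alpha(\overline{\Omega'})\subset U\cap E$. Moreover $F_\alpha\circ\alpha\to F$ on $\Omega$, and $\alpha(\Omega')$ shrinks to the unit vector $e\in E$ with coordinates $(0,0)$.

Fix such an $\alpha$ and return to the norm of $Y=X_{\mathcal U}$. The functionals occurring in $F_\alpha$ span a finite dimensional space $\mathcal N\subset Y^*$. On the unit ball of $Y$, the map $F_\alpha$ factors through an analytic map $\Phi$ from the open unit ball of $\mathcal N^*$ into $\Delta^n$. We use local duality of ultraproducts [He, Theorem 7.3]: for every $\varepsilon>0$ there is $T=(T_k):\mathcal N\to(X^*)_{\mathcal U}$, of norm at most $1+\varepsilon$, which preserves the action of $\mathcal N$ on the span of $E$.

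Lift the inclusion of $E$ to affine maps $\iota_k:E\to X$, and put $F_k(x)=\Phi(T_k^*x/(1+2\varepsilon))$ for $x\in B$. For small $\varepsilon$ and $\mathcal U$-almost all $k$, the maps $F_k$ and $\iota_k\circ\alpha$ transplant the frame to $B$. Since $\alpha(\Omega')$ can be taken arbitrarily close to $e$, we conclude that $d(e)=0$. $\square$

## 6. Locating good points

Let $\tilde X=X_{\mathcal U}$, where $\mathcal U$ is a free ultrafilter on $\mathbb N$. We use two standard facts.

The first is Milman's form of Dvoretzky's theorem [MS]. Finitely many Lipschitz functions on the unit sphere of $X$ are nearly constant on the spheres of nearly Euclidean subspaces of arbitrarily large dimension. So, given countably many such functions, $\tilde X$ contains an infinite dimensional Hilbert space on whose sphere their extensions are constant.

The second is Borsuk's theorem for the circle group. If $l<N$, then $l$ continuous complex functions on the unit sphere of $\mathbb C^N$ satisfying $h_j(e^{i\theta}u)=e^{ik_j\theta}h_j(u)$, $k_j\ge1$, have a common zero. Indeed, they form a section of a bundle over $\mathbb{CP}^{N-1}$ with nonzero top Chern class. This applies in particular to homogeneous polynomials.

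Fix a finite set $\mathcal Q$ of continuous homogeneous polynomials of positive degree on $\tilde X$. Call a subspace *null* if all of them vanish on it.

**6.1 Lemma.** *Let $\mathcal H\subset\tilde X$ be an infinite dimensional Hilbert space, and let $k\ge2$. There is a linear isometry $g:\ell^2_2\to\mathcal H$ such that every $k$-dimensional subspace $Y_0\subset\tilde X$ containing its range admits an operator $T:Y_0\to\tilde X$ with null range, $Tg=g$ and $\|T\|\le1+1/k$.*

*Proof.* For any $g$, such a space $Y_0$ is the range of an injective operator $V:\mathbb C^k\to\tilde X$ extending $g$, with $\|V\cdot\|$ in a compact set of norms depending only on $k$. To see this, take a projection of norm at most $2$ onto the range of $g$, and an Auerbach basis of its kernel. So there is a finite set of norms $\nu$ on $\mathbb C^k$ such that each such $V$ satisfies $\|V\|_\nu<1$ and $\|V^{-1}\|_\nu\le1+1/k$ for one of them.

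Embed $\ell^2_2\otimes\ell^2_N$ in $\mathcal H$, and put $g_u(a)=a\otimes u$ for unit vectors $u\in\mathbb C^N$. Let $O_\nu$ be the set of $u$ for which $g_u$ has an extension with $\|V\|_\nu<1$. This set is open and circle invariant, and the admissible extensions form a convex set. A partition of unity, followed by averaging over the circle, gives a continuous choice $V_\nu(u)$ on $O_\nu$ with $V_\nu(e^{i\theta}u)=e^{i\theta}V_\nu(u)$.

Multiply the coefficients of the polynomials $Q\circ V_\nu(u)$, $Q\in\mathcal Q$, by $\min(1,\operatorname{dist}(u,O_\nu^c))$, and extend them by zero. The number of functions so obtained does not depend on $N$. For large $N$ they have a common zero $u$. Take $g=g_u$. Given $Y_0$, choose $V$ and $\nu$ as above. Then $u\in O_\nu$, and $T=V_\nu(u)V^{-1}$ has the required properties. $\square$

The space $X$ is *uniformly complex convex* if $\omega_y(v)\to0$ forces $\|v\|\to0$, uniformly over unit vectors $y$. Uniformly convex spaces and $L^1$-spaces are examples.

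**6.2 Theorem.** *Let $x_0=0$, or let $X$ be uniformly complex convex and $x_0\in\overline B$. For every $\varepsilon>0$ there is a good point $y\in\tilde X$ with $|Q(y)-Q(x_0)|<\varepsilon$ for all $Q\in\mathcal Q$.*

*Proof.* Let $x_0=0$, and suppose there is no such point. For integers $j\ge1$ and rational $r>0$, put
$$\mu_{j,r}(y)=\inf_{\dim V=j}\ \max\{\omega_y(v):v\in V,\ \|v\|\le r\}.$$
These Lipschitz functions commute with ultralimits, and in $\tilde X$ the infimum is attained. Choose $\mathcal H$ so that $d$ and all the $\mu_{j,r}$ are constant on its sphere.

Let $V_y$ be the span of the convex balanced set $\{\omega_y=0\}$. Then $\dim V_y\ge j$ exactly when some $\mu_{j,r}(y)$ vanishes. Take a unit vector $y\in\mathcal H$ at which $\mathcal Q$ vanishes. It is not good, so the constant value $d_0$ of $d$ is positive. If $V_y$ were infinite dimensional, then $\mathcal Q$ would vanish on a line $y+\mathbb Cv$ with $0\ne v\in V_y$, and this line would contain a good point. So $\dim V_y=j$ is finite and the same for all unit vectors $y\in\mathcal H$. Furthermore, $\omega_y$ vanishes on a ball in $V_y$ whose radius is independent of $y$.

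We claim that (5.1) holds, with a fixed $M$, whenever $y\in\mathcal H$ is a unit vector and the span of $y,v$ is null. Otherwise Lemma 5.1 gives such pairs $y_i,v_i$ with $\omega_{y_i}(v_i)\to0$ and $\liminf\|v_i\|\ge d_0/2$.

If $\operatorname{dist}(v_i,V_{y_i})$ stayed bounded below along a subsequence, then convexity of $\omega_{y_i}$ on $V_{y_i}+\mathbb Cv_i$ would give $\mu_{j+1,r}=0$ for some small $r$, which is impossible. So there are $v_i'\in V_{y_i}$ with $\|v_i-v_i'\|\to0$. There are good points $y_i+t_iv_i'$, and the numbers $|t_i|\le2/\|v_i'\|$ are bounded. The distance from these points to the null spans of $y_i,v_i$ tends to $0$, contrary to our supposition. This proves the claim.

Let $g_k$ be given by Lemma 6.1. The sequence $(g_k)$ defines a Euclidean plane $E$ in $Y=\tilde X_{\mathcal U}$, which is again an ultrapower of $X$. Let $Y_0\supset E$ be a finite dimensional subspace of $Y$. Lift it linearly to $\tilde X$, compatibly with the $g_k$, and apply the corresponding operators $T_k$. The seminorm $\lim_{\mathcal U}\|T_kx_k\|$ on $Y_0$ is dominated by the norm and agrees with it on $E$. By the claim, it satisfies (5.1) at the unit vectors of $E$.

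A pointwise cluster point of these seminorms, as $Y_0$ increases, has the same properties on $Y$. By Lemma 5.2, $E$ contains a good point. But $d=d_0>0$ on the sphere of $E$, a contradiction.

Now let $X$ be uniformly complex convex. By continuity we may assume $\|x_0\|<1$. Choose $\mathcal H$ so that $\|x_0+v\|$ depends only on $\|v\|$ for $v\in\mathcal H$. Two applications of Borsuk's theorem give a plane $E_0\subset\mathcal H$ such that every $Q\in\mathcal Q$ is constant on $E=x_0+E_0$. This affine plane meets the unit ball in a Euclidean ball.

If (5.1) holds uniformly at the unit vectors of $E$, apply Lemma 5.2 to the norm itself. If not, Lemma 5.1 and uniform complex convexity give unit vectors $y_i\in E$ with $d(y_i)\to0$. Any limit point of these is good. $\square$

## 7. Embedding polydisks in $\mathcal M_0$

Let $\Gamma=[0,1)$, and let $\Delta^\Gamma$ be the open unit ball of $\ell^\infty(\Gamma)$, with its norm topology. The Gleason metric on $\mathcal M$ is the metric of $H^\infty(B)^*$. The Gleason metric of a domain is defined in the same way from its bounded analytic functions.

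**7.1 Theorem.** *Let $X$ be any infinite dimensional complex Banach space. There are functions $F_\gamma$, $\gamma\in\Gamma$, in the closed unit ball of $H^\infty(B)$, and a continuous one-to-one map*
$$\Psi:\beta\mathbb N\times\Delta^\Gamma\to\mathcal M_0,$$
*with the following properties.*

1. *For $f\in H^\infty(B)$, the function $f\circ\Psi$ is analytic on each slice $\{p\}\times\Delta^\Gamma$. For $f\in H^\infty_{uc}(B)$, it is identically $f(0)$.*
2. *$F_\gamma(\Psi(p,w))=w_\gamma$ for all $p$, $w$ and $\gamma$.*
3. *$\Psi$ is an isometry for the Gleason metrics on each slice, and distinct slices are mapped into distinct Gleason parts.*

*If $X$ is uniformly complex convex, the same holds with $0$ replaced by any $x_0\in\overline B$.*

*Proof.* Let $x_0$ be as in Theorem 6.2. Call an $n$-tuple of homogeneous polynomials *admissible* if their degrees are at most $n$ and their norms are at most $1$.

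The admissible tuples on $\tilde X$ form a compact set in the topology of pointwise convergence. By Theorem 6.2 there are finitely many good points, say $N=N(n)$, such that each admissible tuple is within $\varepsilon_n/2$ of its value at $x_0$ at one of them. Pass to representing sequences. For every $r>0$ we obtain unit vectors $y_1,\dots,y_N\in X$ with $d_n(y_i)<r$, such that each admissible tuple on $X$ is within $\varepsilon_n$ of its value at $x_0$ at some $y_i$. Indeed, an ultralimit of tuples violating this would violate the assertion in $\tilde X$. It is essential that $N$ does not depend on $r$.

Let $L_i$ be a norming functional for $y_i$. Rotate the pairs $(y_i,L_i)$ in succession, through angles at most $\varepsilon_n/n$, so that $|1-L_i(y_j)|\ge c$ for $i\ne j$. Each condition excludes an arc of length $O(c)$, so $c>0$ can be chosen to depend only on $n$ and $N$. Choose an $n$-frame within distance $r$ of each $y_i$, and call these frames the $n$th *block*. If $r$ is small, each admissible tuple is within $3\varepsilon_n$ of its value at $x_0$ at all points of some frame of the block.

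Put $h_i=\sqrt r/(\sqrt r+1-L_i)$. Then $|h_i|^2+|1-h_i|^2\le1$ on $B$. As $r\to0$, $h_i$ tends to $1$ on its own frame. It tends to $0$ on the other frames of the block, and uniformly on every ball $tB$ with $t<1$.

Choose the blocks in succession, with $r=r_n$ decreasing rapidly, and enumerate all their frames in one sequence. In the spirit of Jones's interpolation formula [Jo], put
$$\chi_i=h_i^2\prod_{j>i}(1-h_j)^2.$$
For suitable $r_n$, the products converge uniformly on each $tB$, and $|\chi_i-1|<\varepsilon_n$ on the $i$th frame when this frame belongs to the $n$th block. Telescoping gives $\sum|\chi_i|\le1$. So whenever $\|f_i\|\le1$ for all $i$, the function $\sum\chi_jf_j$ lies in the closed unit ball of $H^\infty(B)$, and
$$\Big|\sum_j\chi_jf_j-f_i\Big|<2\varepsilon_n\quad\text{on the }i\text{th frame}.\tag{7.1}$$
Define $F_\gamma$ in this way, taking for $f_i$ the coordinate numbered $\lfloor n\gamma\rfloor+1$ of the map of the $i$th frame. This choice of coordinates follows [CGJ, Theorem 6.4].

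Partition $\mathbb N$ into infinite sets $N_k$, and fix $k$. Let $\mathcal E$ be a finite subset of the closed unit ball of $H^\infty(B)$, and let $\Gamma_0\subset\Gamma$ be finite. Choose $n\in N_k$ larger than $|\mathcal E|$ and than the degrees of the homogeneous polynomials in $\mathcal E$, such that $\gamma\mapsto\lfloor n\gamma\rfloor$ is one-to-one on $\Gamma_0$. In the $n$th block, choose a frame on which these polynomials are within $3\varepsilon_n$ of their values at $x_0$.

This frame supplies a single $\sigma$ and analytic functions $g_f:\Delta^n\to\overline\Delta$, $f\in\mathcal E$, with $|f\circ\sigma-g_f|<\varepsilon_n$ on $W_n$. For $w\in\Delta^\Gamma$, let $Rw\in\Delta^n$ have $w_\gamma$ in position $\lfloor n\gamma\rfloor+1$ for $\gamma\in\Gamma_0$, and zeros elsewhere. Along an ultrafilter refining the order on the pairs $(\mathcal E,\Gamma_0)$, put
$$\Psi(k,w)(f)=\lim g_f(Rw).$$
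This is analytic in $w$ and bounded by $1$.

Eventually (4.1) applies to $g_1-1$, to $g_{ff'}-g_fg_{f'}$, and to $g_{af+bf'}-ag_f-bg_{f'}$ when $|a|+|b|\le1$. So $\Psi(k,w)$ extends to a unital homomorphism of $H^\infty(B)$. It applies also to $g_Q-Q(x_0)$ for homogeneous polynomials $Q$, whose span is dense in $H^\infty_{uc}(B)$. This gives (1) for $p=k$. By (7.1) it applies to the difference between $g_{F_\gamma}$ and the corresponding coordinate function, which gives (2).

For $p\in\beta\mathbb N$, put $\Psi(p,w)=\lim_{k\to p}\Psi(k,w)$. Properties (1) and (2) persist, and equicontinuity in $w$ makes $\Psi$ jointly continuous.

Given $I\subset\mathbb N$, take $f_i=1$ on the blocks numbered by $\bigcup_{k\in I}N_k$, and $f_i=-1$ on the others. By (7.1) and (4.1), $\sum\chi_if_i$ equals $1$ on the slices over the closure of $I$, and $-1$ on all other slices. So distinct slices lie in distinct parts. Together with (2), this shows that $\Psi$ is one-to-one.

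Finally, an analytic map into $\mathcal M$ is nonexpansive for the Gleason metrics. The Gleason distance between $w,w'\in\Delta^\Gamma$ is the supremum of the Gleason distances between $w_\gamma$ and $w'_\gamma$ in $\Delta$. This is [CGJ, (6.1)], whose proof works for any index set. Composing $F_\gamma$ with Möbius maps and using (2) shows that $\Psi$ does not decrease this distance. $\square$

By (2) and compactness, the restriction of $\Psi$ to $\beta\mathbb N\times\Delta^n$ is a homeomorphism onto its image for each finite $n$. The case $n=1$ recovers [CGJ, Corollary 5.2]. For separable $X$, the number $2^{\mathfrak c}$ of parts is the largest possible, since $H^\infty(B)$ has cardinality $\mathfrak c$.

**7.2 Corollary.** *Every bounded domain $D$ in a Banach space of density character at most $\mathfrak c$ embeds analytically in $\pi_1^{-1}(0)$, isometrically for the Gleason metrics. In particular, $B$ itself does when $X$ is separable.*

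*Proof.* Fix $a\in D$. For each of the $\mathfrak c$ pairs of distinct points of $D$, take a function attaining their Gleason distance, and compose it with a Möbius map so that it vanishes at $a$. Carathéodory distances in $D$ are finite, so these functions are the coordinates of an analytic map into the open ball $\Delta^\Gamma$. This map is a Gleason isometry. Compose it with $\Psi(p,\cdot)$. $\square$

**7.3 Corollary.** *The corona theorem fails for the unit ball of every infinite dimensional complex Banach space.*

*Proof.* By [PWY, Theorem 1.1] there are $g_1,g_2\in H^\infty(\Delta^2)$ with $\inf(|g_1|+|g_2|)>0$ which generate a proper ideal. Let $F:B\to\Delta^2$ consist of two of the functions $F_\gamma$, and regard $\Delta^2$ as the corresponding coordinate polydisk in $\Delta^\Gamma$.

For $g\in H^\infty(\Delta^2)$ and $w\in\Delta^2$, the function $g-g(w)$ lies in the ideal generated by $z_1-w_1$ and $z_2-w_2$. Hence $(g\circ F)(\Psi(p,w))=g(w)$. A bounded solution of the Bézout equation for $g_1\circ F$ and $g_2\circ F$ would therefore yield one for $g_1$ and $g_2$. $\square$

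The proof of Theorem 6.2 for general $X$ uses the circular symmetry of $B$ about $0$. We do not know whether Theorem 7.1 holds over every point of $B$ without a convexity hypothesis.
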